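\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[matrix,arrow]{xy}
\title{One-term relation for higher homology of long knots:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theoremmain}{Theorem \ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\EE{{\mathcal E}}
\newcommand\BB{{\mathcal B}}
\newcommand\TD{{\mathcal{TD}}}
\newcommand\TstD{{\mathcal{T}_*\mathcal{D}}}
\newcommand\TzD{{\mathcal{T}_0\mathcal{D}}}
\def\nbox{\quad$\Box$}
\numberwithin{equation}{section}

\begin{document}
\maketitle \sloppy

{\footnotesize
\begin{abstract}
V.~Tourtchine showed that discarding the strata of non-immersions from Vassiliev's diagram complex for long knots amounts to tensoring it with a complex for $\Omega^2S^{d-1}$. We give a short proof, over the integers and including the bialgebra structure.

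The diagram complex contains an explicit acyclic subalgebra. Multiplication by this subalgebra is automatically a quasi-isomorphism, and the theorem is deduced from this by the five lemma.
\end{abstract}
}

\section{Introduction}\label{s1}
\subsection{Chord diagrams. One-term relation}
Let $\BB$ be the bialgebra of chord diagrams modulo the four-term relations, and let $\BB_0$ be its quotient by the one-term relations. Passing to this quotient removes a single polynomial generator, the diagram $\Theta$ with one chord (see~\cite{BN,LZ}):
\begin{equation}\label{classical}
\BB\simeq\BB_0\otimes\Z[\Theta].
\end{equation}

\subsection{Higher homology. Theorem of V.~Tourtchine}
Chord diagrams account for one line of Vassiliev's spectral sequence~\cite{V1} for the space $Emb_d$ of long knots in $\R^d$, $d\geq3$. The whole first term is the homology of a differential bialgebra $\TstD$, see~\cite{T1}. Its diagrams have chords, which record self-intersections, and asterisks, which record zeros of the derivative. The analogue of dropping the one-term relation is to pass to the quotient $\TD$ in which asterisks are set to zero. Tourtchine extended~\eqref{classical} to this setting as follows.

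\begin{theoremmain}
{\rm \cite[Theorem~5.1]{T2}} There are quasi-isomorphisms of differential bialgebras over $\Z$
$$
\TzD\otimes\ZZ\longrightarrow\TstD\otimes\ZZ\longrightarrow\TD.\quad\Box
$$
\end{theoremmain}

Here $\TzD$ is a smaller model of $\TstD$, and $\ZZ$ is the standard complex for the cohomology of $\Omega^2S^{d-1}$, see~\cite{V2}. We need only their combinatorial definitions, which are recalled in Section~\ref{s2}. The theorem reflects D.~Sinha's splitting $Emb_d^+\simeq Emb_d\times\Omega^2S^{d-1}$ of the space of long knots modulo immersions~\cite{Si}. One of its consequences, the injectivity of $H(\TstD)\to H(\TD)$, enters the proofs of rational degeneration of Vassiliev's spectral sequence; see the introduction of~\cite{Mo}.

\subsection{Main result. Relation to earlier work}
Our result is a shorter proof of this theorem. The only earlier proof known to us is that of~\cite{T2}. It passes through a larger bialgebra $\mathcal T^*_*\mathcal D$, whose diagrams mix chords with columns of asterisks and which is considered with two different differentials. Its central step is an explicit isomorphism between the two resulting differential bialgebras. This is built in~\cite[Sections~6--7]{T2} from three auxiliary operations on diagrams and identities between them.

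We do without the larger bialgebra, the operations and the isomorphism. Instead we observe that $\TstD$ contains an acyclic subalgebra $\EE$ which reduces to $\ZZ$ modulo asterisks. The multiplication $\TstD\otimes\EE\to\TstD$ is then a quasi-isomorphism. If we filter $\EE$ and the target by the number of asterisks, the zeroth graded piece of the multiplication is the map of the theorem. Each of the other pieces is equivalent to the same map in lower complexity, so induction finishes the proof.

Several ingredients have earlier sources. Up to conventions, our map on $\TzD\otimes\ZZ$ is the map $\hat I$ of~\cite[Section~8]{T2}, and the boundary of a single comb is computed in~\cite[Section~7]{T2}. Our Lemma~\ref{acyclic} is the chordless case of~\cite[Lemma~4.3]{T2}. Our Lemma~\ref{insert} is a statement of Eilenberg--Zilber type, as is~\cite[Lemma~5.2]{T2}. The embedding of $\EE$ imitates Sinha's deformation of tangents into secants~\cite{Si}, written with the usual triangulation of an order polytope~\cite{St}. The closest topological argument is P.~Salvatore's comparison of $Emb_d^+\to Emb_d\to\Omega S^{d-1}$ with the path fibration~\cite[Section~2]{Sa}; our $\EE$ plays the part of the path space. The final induction is the classical comparison argument of Moore and Zeeman~\cite{Ze}. The equivalence of $\TzD$ and $\TstD$ is quoted in~\cite{T2} from earlier work; for completeness, Section~\ref{s6} writes out its proof from~\cite{T1}.

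Beyond the definitions of the bialgebras and elementary homological algebra, the only result used without proof is the Arnol'd--Cohen basis recalled below.

\section{Complexes of diagrams}\label{s2}
We fix $d\geq3$ and work over $\Z$. The differential bialgebras $\TstD$, $\TD$, $\TzD$, $\ZZ$ are those of~\cite[Sections~3--4]{T2}. Every diagram has a finite set of {\it active points} on the line, of which only the order matters.

\begin{definition}\label{d21}
A {\it $T_*$-diagram} is a forest of oriented chords on the set of active points, together with {\it bottom asterisks} at some of these points, at most one at each. A point without chords must have an asterisk. \nbox
\end{definition}

A diagram is oriented by a monomial in graded commuting letters. There is one letter $u$ of degree $-1$ for each active point, one letter $\alpha_{uv}$ of degree $d-1$ for each chord, and one letter $\alpha^*_u$ of degree $d-1$ for each asterisk. The group $\TstD$ is generated by the oriented $T_*$-diagrams, subject to
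\begin{equation}\label{arnold}
\alpha_{uv}=(-1)^d\alpha_{vu},\qquad
\alpha_{uv}\alpha_{vw}+\alpha_{vw}\alpha_{wu}+\alpha_{wu}\alpha_{uv}=0.
\end{equation}
These are the relations in the cohomology of configuration spaces of $\R^d$. By the theorem of Arnol'd and Cohen~\cite{A,C}, the group of forests on a given ordered set modulo~\eqref{arnold} is free, and {\it the forests in which each point is joined to at most one earlier point form a basis}. In particular, the trees on $n$ points span a free group of rank $(n-1)!$.

The differential $\partial$ is the sum, over all pairs of neighboring active points $u<v$, of the operations gluing $u$ and $v$ into one point $w$. The sign rule is
\begin{equation}\label{glue}
uv\,\omega\longmapsto w\,\omega,
\end{equation}
where $\omega$ is the rest of the monomial. A chord $\alpha_{uv}$, if present, turns into the asterisk $\alpha_w^*$. A term is zero if it has a cycle of chords (for instance, a double chord) or two asterisks at one point.

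The product $*$ sums over all shuffles of the active points of two diagrams and concatenates their monomials. It is graded commutative, and its unit $1$ is the empty diagram. The coproduct sums over all ways to cut a diagram into a left and a right part without cutting a chord, with $\omega_{\rm left}\omega_{\rm right}\mapsto\omega_{\rm left}\otimes\omega_{\rm right}$.

\begin{definition}\label{d22}
The differential bialgebra $\TD$ is obtained from $\TstD$ by setting the diagrams with asterisks to zero; we write $x\mapsto\bar x$ for the projection. A chord is {\it short} if its ends are neighboring active points. The subgroup $\TzD\subset\TstD$ is spanned by the {\it $T_0$-diagrams}, those with no asterisks and no short chords. \nbox
\end{definition}

\begin{proposition}\label{T0}
{\rm V.~Tourtchine~\cite{T1}.} The subgroup $\TzD$ is a differential subbialgebra of $\TstD$, and its inclusion is a quasi-isomorphism. \nbox
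\end{proposition}

The proof is in Section~\ref{s6}. This proposition is not needed for the part of the theorem concerning $\TstD\otimes\ZZ$.

\begin{definition}\label{d24}
A {\it column diagram} has no chords. Each of its active points is the origin of a vertical half-line, or {\it column}, carrying a non-empty finite set of asterisks. An asterisk at the origin is a {\it bottom asterisk}. The others are {\it top asterisks}, and only their order within the column matters. \nbox
\end{definition}

A top asterisk contributes two letters to the orienting monomial: its position $a$, of degree $-1$, and a letter $\beta_a$ of degree $d-1$. Let $\EE$ be the group spanned by the oriented column diagrams, with product and coproduct defined as above. We put $\partial=\partial_h+\partial_v$ on $\EE$, where:

\smallskip
1) $\partial_h$ glues two neighboring active points by~\eqref{glue} and sums over all shuffles of their top asterisks, each asterisk keeping its letters;

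2) $\partial_v$ glues an active point $u$ to the lowest top asterisk $a$ above it by the same rule $ua\,\omega\mapsto w\,\omega$, and turns $\beta_a$ into $\alpha^*_w$.
\smallskip

In both cases we sum over all possible gluings, and two bottom asterisks at one point give zero. That $\EE$ is a differential bialgebra will be part of Lemma~\ref{Phi}.

\begin{definition}\label{d25}
The differential bialgebra $\ZZ$ is the span of the column diagrams without bottom asterisks, with differential $\partial_h$. \nbox
\end{definition}

For $X=\TstD$ or $\EE$, let $F^pX$ be the span of the diagrams with at least $p$ bottom asterisks. It is preserved by $\partial$, and we put $X^{(p)}=F^pX/F^{p+1}X$. Thus
$$
\TstD^{(0)}=\TD,\qquad \EE^{(0)}=\ZZ.
$$

The {\it complexity} of a diagram is its total number of chords and asterisks. The differentials preserve it, and in each complexity our groups are free of finite rank. So all filtrations below are finite in each complexity. Also, our quasi-isomorphisms are chain homotopy equivalences, and they survive tensor products and any change of coefficients.

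\section{Map $\Phi\colon\EE\to\TstD$. Main result}\label{s3}
The map $\Phi$ tips each column over to the right: an asterisk at height $h>0$ above the point $t$ becomes a chord from $t$ to $t+h$.

To make this precise, let $e$ be a column diagram, and let $P(e)$ be the set of its active points and of the positions of its top asterisks. Give $P(e)$ the partial order generated by moving to the right along the line and upwards along the columns. The picture of $e$ is thus the Hasse diagram of $P(e)$.

\begin{definition}\label{d31}
The element $\Phi(e)\in\TstD$ is the sum of the following diagrams, one for each linear extension of $P(e)$. Place the elements of $P(e)$ on the line in the given order. Keep the bottom asterisks, and for each top asterisk $a$ above an active point $u$ draw a chord from $u$ to $a$. Orient the result by the monomial of $e$, with $\beta_a$ replaced by $\alpha_{ua}$. \nbox
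\end{definition}

Each column becomes a {\it comb}, that is, a tree all of whose chords start at its left-most point. For example,
$$
\unitlength=0.25em
\Phi\Bigl(\,
\begin{picture}(20,10)(0,1)
\put(0,0){\line(1,0){20}}
\multiput(6,0)(8,0){2}{\qbezier[15](0,0)(0,4.5)(0,9)}
\put(6,5){\makebox(0,0){$*$}}\put(14,5){\makebox(0,0){$*$}}
\put(2.5,4.3){$\scriptstyle a$}\put(15.8,4.3){$\scriptstyle b$}
\put(5,-3){$\scriptstyle u$}\put(13,-3){$\scriptstyle v$}
\end{picture}
\,\Bigr)=
\begin{picture}(25,10)(0,1)
\put(0,0){\line(1,0){25}}
\qbezier(5,0)(7.5,6)(10,0)\qbezier(15,0)(17.5,6)(20,0)
\put(4,-3){$\scriptstyle u$}\put(9,-3){$\scriptstyle a$}
\put(14,-3){$\scriptstyle v$}\put(19,-3){$\scriptstyle b$}
\end{picture}
+
\begin{picture}(25,10)(0,1)
\put(0,0){\line(1,0){25}}
\qbezier(5,0)(10,9)(15,0)\qbezier(10,0)(15,9)(20,0)
\put(4,-3){$\scriptstyle u$}\put(9,-3){$\scriptstyle v$}
\put(14,-3){$\scriptstyle a$}\put(19,-3){$\scriptstyle b$}
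\end{picture}
+
\begin{picture}(25,10)(0,1)
\put(0,0){\line(1,0){25}}
\qbezier(5,0)(12.5,12)(20,0)\qbezier(10,0)(12.5,6)(15,0)
\put(4,-3){$\scriptstyle u$}\put(9,-3){$\scriptstyle v$}
\put(14,-3){$\scriptstyle b$}\put(19,-3){$\scriptstyle a$}
\end{picture}
$$
\vspace{0.1cm}

\begin{theorem}\label{main}
The map
$$
\varphi\colon\TstD\otimes\ZZ\to\TD,\qquad x\otimes z\mapsto\overline{x*\Phi(z)},
$$
and its restriction to $\TzD\otimes\ZZ$ are quasi-isomorphisms of differential bialgebras. \nbox
\end{theorem}

We deduce the theorem in Section~\ref{s5} from the three lemmas of the next section.

\section{Acyclic subalgebra. Insertion of asterisks}\label{s4}

\begin{lemma}\label{Phi}
The map $\Phi$ is injective and commutes with the product, the coproduct and $\partial$. It therefore identifies $\EE$ with a differential subbialgebra of $\TstD$. \nbox
\end{lemma}

\noindent{\bf Proof:} Up to sign, each summand of $\Phi(e)$ belongs to the Arnol'd--Cohen basis, and it determines both $e$ and the linear extension. Hence $\Phi$ is injective.

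Both $\Phi(e*e')$ and $\Phi(e)*\Phi(e')$ are the sum over all linear extensions of the disjoint union $P(e)\sqcup P(e')$, with the same monomial. A cut of a summand of $\Phi(e)$ cannot pass through a comb, so it separates the first $r$ combs from the others, for some $r$. Choosing a summand with such a cut is the same as choosing one linear extension for the first $r$ columns and one for the remaining columns. So $\Phi$ preserves the product and the coproduct.

A term of $\partial\Phi(e)$ is given by a linear extension and two consecutive elements $u,v$ in it. If they are incomparable in $P(e)$, then no chord joins them, and transposing them gives another linear extension. The two corresponding terms cancel, since $uv=-vu$ in~\eqref{glue}. Otherwise $u$ and $v$ are the ends of an edge of the Hasse diagram. The linear extensions in which the ends of a given edge are consecutive correspond bijectively to the linear extensions of the poset obtained by contracting this edge. There are three kinds of edges.

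\smallskip
1) The edge joins two active points. The contracted poset has two columns above one point. Grouping its linear extensions by the shuffle that they induce on these columns, we get $\Phi$ of the corresponding terms of $\partial_he$.

2) The edge joins an active point to the lowest top asterisk above it. The chord between them becomes a bottom asterisk, and we get $\Phi$ of the corresponding term of $\partial_ve$.

3) The edge joins two top asterisks. The gluing creates a double chord and gives zero.
\smallskip

In cases 1) and 2) the signs agree, because both sides apply~\eqref{glue} to the same two letters of the same monomial. Terms with two bottom asterisks at one point vanish on both sides. Hence $\partial\Phi=\Phi\partial$. \nbox

\begin{lemma}\label{acyclic}
The unit $\Z\to\EE$ is a quasi-isomorphism. \nbox
\end{lemma}

\noindent{\bf Proof:} Filter $\EE$ by the number of columns. The associated graded complex is $(\EE,\partial_v)=\bigoplus_{\ell\geq0}W^{\otimes\ell}$, where $W$ is spanned by the one-column diagrams. In each positive complexity $W$ has two generators, one without and one with a bottom asterisk, and $\partial_v$ sends the first to plus or minus the second. So $W$ is contractible, and so is $W^{\otimes\ell}$ for $\ell\geq1$. \nbox

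\bigskip

Let $\rho_p$ be the diagram consisting of $p$ active points, each with a bottom asterisk and nothing else. It is a cycle both in $\EE$ and in $\TstD$, and $\Phi(\rho_p)=\rho_p$. Right multiplication by $\rho_p$ is a chain map sending $F^q$ to $F^{q+p}$.

\begin{lemma}\label{insert}
For $X=\TstD$ or $\EE$ and for $p\geq1$, the map $X^{(0)}\to X^{(p)}$, $x\mapsto x*\rho_p$, is a quasi-isomorphism (with a shift of gradings). \nbox
\end{lemma}

\noindent{\bf Proof:} Call an active point {\it essential} if it has a chord or a top asterisk, and filter both sides by the number $n$ of essential points. The $n$-th graded piece $G_n$ of $X^{(0)}$ has zero differential. The $n$-th graded piece of $X^{(p)}$ is $K\otimes G_n$, where $K$ is spanned by the ways to place $p$ bottom asterisks at distinct points of a line with $n$ marked points $t_1<\dots<t_n$. The differential of $K$ moves an asterisk from an unmarked point to an adjacent unoccupied marked point.

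Identify the line with $(0,1)$. The hyperplanes $s_k=t_l$ subdivide the simplex
$$
\sigma=\{0\leq s_1\leq\dots\leq s_p\leq1\}
$$
into convex cells, and the placements are exactly the cells not contained in $\partial\sigma$. Orient a cell by its free coordinates $s_{k_1},\dots,s_{k_q}$, and the placement by the monomial $s_{k_1}\cdots s_{k_q}\alpha^*_{s_1}\cdots\alpha^*_{s_p}$. Then~\eqref{glue} is the rule ``outward normal first'', so $K$ is the cellular chain complex of the pair $(\sigma,\partial\sigma)$. Its homology is $\Z$, generated by the sum $[\sigma]$ of all $p$-dimensional cells. On $G_n$ our map is $x\mapsto\pm[\sigma]\otimes x$. Thus it is a quasi-isomorphism on every graded piece. \nbox

\section{Proof of Theorem~\ref{main}}\label{s5}
By Lemma~\ref{Phi}, $\Phi$ induces a morphism of differential bialgebras $\ZZ\to\TD$. The projection $\TstD\to\TD$ is such a morphism too. So is the multiplication $\TD\otimes\TD\to\TD$, because $\TD$ is graded commutative. Hence $\varphi$ is a morphism of differential bialgebras.

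Consider the chain map
$$
m\colon\TstD\otimes\EE\to\TstD,\qquad x\otimes e\mapsto x*\Phi(e).
$$
Its section $x\mapsto x\otimes1$ is a quasi-isomorphism by Lemma~\ref{acyclic}. Therefore {\it $m$ is a quasi-isomorphism}.

Filter the source by $\TstD\otimes F^p\EE$, counting asterisks in the second factor only, and filter the target by $F^p\TstD$. The map $m$ respects these filtrations. Let $m_p$ be its $p$-th graded piece. Then $m_0=\varphi$, and for $p\geq1$ the square
$$
\xymatrix@C=4em{
\TstD\otimes\ZZ\ar[r]^-{\varphi}\ar[d]_{\mathrm{id}\otimes(\,\cdot\,*\rho_p)}&\TD\ar[d]^{\cdot\,*\rho_p}\\
\TstD\otimes\EE^{(p)}\ar[r]^-{m_p}&\TstD^{(p)}
}
$$
commutes, since $\Phi(z*\rho_p)=\Phi(z)*\rho_p$. Its vertical arrows raise the complexity by $p$, and they are quasi-isomorphisms by Lemma~\ref{insert}.

Fix $i\geq0$ and assume that $\varphi$ is a quasi-isomorphism in all complexities less than $i$. The square shows that, in complexity $i$, every $m_p$ with $p\geq1$ is a quasi-isomorphism. Hence so is the restriction $\TstD\otimes F^1\EE\to F^1\TstD$ of $m$. Since $m$ itself is a quasi-isomorphism, the five lemma shows that the map of quotients $m_0=\varphi$ is a quasi-isomorphism in complexity $i$. This completes the induction.

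The assertion about $\TzD\otimes\ZZ$ now follows from Proposition~\ref{T0}. \nbox

\section{Alternated diagrams. Proof of Proposition~\ref{T0}}\label{s6}
This section follows~\cite{T1} and is independent of Sections~\ref{s3}--\ref{s5}.

{\it Alternated} trees on ordered sets are defined recursively. A single point is alternated. A larger alternated tree is made by dividing its vertex set into two parts, one containing the first point and the other the last, choosing an alternated tree on each part, and joining the first point to the last. We call the vertex sets occurring in this recursion {\it blocks}. A diagram is alternated if all its trees are.

The alternated diagrams form a basis of $\TstD$. Indeed, apply~\eqref{arnold} to two consecutive chords of the path from the first to the last point of a tree. This expresses the tree through two trees in which that path is shorter. When the path has become a single chord, repeat the process in the two subtrees that it joins. So alternated trees span. By induction, their number on $n\geq2$ points is
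$$
\sum_{k=1}^{n-1}\binom{n-2}{k-1}(k-1)!\,(n-k-1)!=(n-1)!,
$$
which is the rank of the free group that they span.

In an alternated diagram, a short chord is the same as a block of two neighboring points. Blocks are nested or disjoint, so short chords have no common ends. Gluing such a block into one point gives an alternated forest. Conversely, any point $w$ expands uniquely into such a block $u<v$: the chords going right from $w$ are attached to $u$, and those going left to $v$. Expanding all asterisks in this way, we identify the alternated $T_*$-diagrams with the pairs $(D,S)$, where $D$ is an alternated diagram without asterisks and $S$ is a set of its short chords.

Now filter $\TstD$ by the number of trees, one-point trees included. The associated graded differential $\partial'$ is the part of $\partial$ that creates an asterisk:
$$
\partial'(D,S)=\sum_{c\notin S}\pm(D,S\cup\{c\}),
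$$
where $c$ runs over short chords of $D$. The graded complex thus splits into summands indexed by $D$. If $D$ has a short chord $c$, its summand is the cone of the isomorphism that adds $c$ to $S$, so it is acyclic. The remaining summands are the single alternated $T_0$-diagrams.

In particular, the asterisk-free $\partial'$-cycles are exactly the combinations of alternated $T_0$-diagrams. Every $T_0$-diagram is such a cycle. Hence the alternated $T_0$-diagrams form a basis of $\TzD$, and $\TzD$ consists of all $x$ for which both $x$ and $\partial x$ are asterisk-free. It is therefore a subcomplex. Its inclusion is a quasi-isomorphism on the associated graded complexes, and hence a quasi-isomorphism. Finally, shuffling and cutting create no short chords, so $\TzD$ is a subbialgebra. \nbox

\begin{thebibliography}{99}
\footnotesize

\bibitem{A} V.~I.~Arnol'd, The cohomology ring of the colored braid group, {\it Mat. Zametki} {\bf 5} (1969), 227--231.

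\bibitem{BN} D.~Bar-Natan, On the Vassiliev knot invariants, {\it Topology} {\bf 34} (1995), 423--472.

\bibitem{C} F.~R.~Cohen, The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$, in: {\it The homology of iterated loop spaces}, Lecture Notes in Math. {\bf 533}, Springer, 1976, 207--351.

\bibitem{LZ} S.~K.~Lando, A.~K.~Zvonkin, {\it Graphs on surfaces and their applications}, Springer, 2004.

\bibitem{Mo} S.~Moriya, Embedding calculus and Vassiliev spectral sequence, arXiv:2509.23766.

\bibitem{Sa} P.~Salvatore, Knots, operads and double loop spaces, {\it Int. Math. Res. Not.} (2006); arXiv:math/0608490.

\bibitem{Si} D.~Sinha, Operads and knot spaces, {\it J. Amer. Math. Soc.} {\bf 19} (2006), 461--486.

\bibitem{St} R.~P.~Stanley, Two poset polytopes, {\it Discrete Comput. Geom.} {\bf 1} (1986), 9--23.

\bibitem{T1} V.~Tourtchine, On the other side of the bialgebra of chord diagrams, {\it J. Knot Theory Ramifications} {\bf 16} (2007), 575--629; arXiv:math/0411436.

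\bibitem{T2} V.~Tourtchine (Turchin), What is one-term relation for higher homology of long knots, {\it Mosc. Math. J.} {\bf 6} (2006), 169--194; arXiv:math/0510667. We use the numbering of the arXiv version.

\bibitem{V1} V.~A.~Vassiliev, Cohomology of knot spaces, in: {\it Theory of singularities and its applications}, Adv. Soviet Math. {\bf 1}, AMS, 1990, 23--69.

\bibitem{V2} V.~A.~Vassiliev, {\it Complements of discriminants of smooth maps: topology and applications}, revised ed., Transl. Math. Monogr. {\bf 98}, AMS, 1994.

\bibitem{Ze} E.~C.~Zeeman, A proof of the comparison theorem for spectral sequences, {\it Proc. Cambridge Philos. Soc.} {\bf 53} (1957), 57--62.

\end{thebibliography}

\end{document}
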